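\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,centering]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\bH}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\nn}{\nu^{\otimes N}}
\title{Removing metastability with few repulsive particles}
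\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a fixed pair repulsion removes the metastability of the Langevin diffusion in any smooth multi-well potential on a closed $d$-dimensional manifold, and that few particles suffice. The kernel is positive definite of Sobolev order $s$, and its strength exceeds a threshold independent of the temperature $\ep$. As soon as $N\ge C\ep^{-(2d+2)/s}$, the spectral gap of the $N$-particle system is of order $\ep$, as for a free Brownian motion. Mixing times and exit-times are then polynomial, and the non-linear process leaves every well in time $O(1/\ep)$. Thus an arbitrarily small power of $1/\ep$ is enough, while for potentials of finite smoothness some power is necessary for every translation-invariant interaction. The proof turns the interaction on gradually and follows the first eigenvalue along an approximate transport, which is contracting up to small errors.
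\end{abstract}

\section{Introduction and main result}

\subsection{Motivations}

Let $V$ be a potential with several wells and $\ep>0$ a small temperature. A standard way to sample $\pi\propto e^{-V/\ep}$ is to run
\[\dd X_t=-\na V(X_t)\dd t+\sqrt{2\ep}\,\dd B_t .\]
This process is metastable. By Kramers' law it takes a time of about $e^{L/\ep}$ to leave a well of depth $L$, and its spectral gap is exponentially small \cite{HKS}. Adaptive biasing methods try to shorten the wait by letting replicas repel each other, so that a crowded well becomes unattractive. The bias is then corrected by reweighting.

Chaudru de Raynal, Duong, Monmarch\'e, Toma\v sevi\'c and Tugaut \cite{CDMTT} proved that this mechanism can lower the exponent $L$. They use infinitely many replicas and a global contraction condition which excludes multi-well potentials. They identify the reduction of metastability for a multi-modal target as the final goal. Kramers' law has since been extended to non-convex landscapes \cite{AT,AV}, but the exit-times in those works are still exponentially large.

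Two questions matter for an algorithm. Can a fixed repulsion with a Lipschitz force bring the exponent down to zero? If so, how many replicas are needed? The second is a real issue, since a finite system at low temperature may freeze into a configuration where the particles block one another. We answer the first question positively, and show that an arbitrarily small power of $1/\ep$ suffices for the second.

\subsection{Framework and strategy}

Let $M$ be a closed connected Riemannian manifold of dimension $d$, for instance $\T^d=\mathbb R^d/\mathbb Z^d$, with normalized volume $\dd x$. Let $(e_k)_{k\ge0}$ be an orthonormal basis with $-\Delta e_k=\lambda_ke_k$ and $e_0=1$. We write $\psi_k=\langle\psi,e_k\rangle$, and $\|\psi\|_r^2=\sum_k(1+\lambda_k)^r\psi_k^2$ for the norm of $H^r$.

Given $V\in\mathcal C^\infty(M)$, a symmetric kernel $W$ and $\alpha>0$, set $W\mu=\int W(\cdot,y)\mu(\dd y)$ and $\mu_\bx=\frac1N\sum_i\delta_{x_i}$. We study the particle system
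\begin{equation}\label{eq:part}
\dd X^i_t=-\na\big(V+\alpha W\mu_{\mathbf X_t}\big)(X^i_t)\,\dd t+\sqrt{2\ep}\,\dd B^i_t,\qquad 1\le i\le N,
\end{equation}
and its mean-field limit, the non-linear process
\begin{equation}\label{eq:nl}
\dd X_t=-\na\big(V+\alpha W\mu_t\big)(X_t)\,\dd t+\sqrt{2\ep}\,\dd B_t,\qquad\mu_t=\mathrm{Law}(X_t).
\end{equation}
The system \eqref{eq:part} is reversible for $P\propto e^{-U/\ep}$, where
\[U(\bx)=\sum_iV(x_i)+\frac{\alpha}{2N}\sum_{i,j}W(x_i,x_j).\]
Its spectral gap is $\gap_N=\ep\inf_f\int|\na f|^2\dd P/\Var_P(f)$. The infimum is over all non-constant $f$, symmetric or not. We denote relative entropy by $\cH$ and Fisher information by $\cI$, and we set
\[\beta=\alpha/\ep .\]

A strong enough repulsion fills all the wells, and the mean-field equilibrium $\nu$ is then close to uniform. This is enough to treat \eqref{eq:nl}. It is not enough for \eqref{eq:part} when $N\ll\beta$. Heuristically, each particle then sits in a hole of depth about $\alpha/N\gg\ep$ made by the others, and can move only if they move too.

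We build these collective moves. We interpolate between $\nn$ and $P$ by increasing the coupling from $0$ to $\beta$. For every configuration, an elliptic problem on $M$ defines a vector field on $M^N$ which approximately transports the interpolating measures. This field is used twice. First, it confines low eigenfunctions to equidistributed configurations. Second, on those configurations it is contracting up to a small error, so the gap can hardly decrease along the interpolation.

\subsection{Assumptions and main results}

The conditions \textbf{(A)} concern the interaction.
\begin{itemize}
\item[\textbf{(A1)}] $W(x,y)=\sum_kw_ke_k(x)e_k(y)$, where for some $s>d/2+2$ the numbers $w_k(1+\lambda_k)^s$ lie between two positive constants.
\item[\textbf{(A2)}] $\alpha\ge C_0\|V\|_{3s+1}$, with $C_0$ given by Lemma~\ref{lem:eq}, and $\beta\ge2$.
\end{itemize}
Condition (A1) says that $W$ is repulsive, in the sense of being positive definite. It implies that $W$ is $\mathcal C^2$ with H\"older second derivatives, so that \eqref{eq:part} and \eqref{eq:nl} are well posed. Nothing is assumed on the number, shape or non-degeneracy of the wells. Throughout, $c,C,C_0,C_1$ are positive constants which depend \emph{only on $M$ and $W$}.

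\begin{lem}\label{lem:eq}
Assume (A1). If $C_0$ is large enough, then under (A2) there is a probability measure $\nu=e^u\dd x$ such that
\begin{equation}\label{eq:nu}
V+\alpha W\nu+\ep u\ \text{ is constant},\qquad\|u\|_{s+1}\le C\|V\|_{3s+1}/\alpha .
\end{equation}
\end{lem}

The proof is in Section~\ref{sec:eq}. Let $\gamma_\nu$ be the spectral gap of $\cL=\Delta+\na u\cdot\na$ in $L^2(\nu)$. Since $\|u\|_\infty\le C$, we have $c\le\gamma_\nu\le C$ at every temperature.

The last condition concerns the number of particles.
\begin{itemize}
\item[\textbf{(N)}] $N\ge C_1\beta^\kappa$, where $\kappa=(2d+2)/s$.
\end{itemize}

\begin{thm}\label{thm:main}
Assume (A). If $C_1$ is large enough, the following holds under (N).
\begin{enumerate}
\item The spectral gap satisfies $\gap_N\ge\ep\gamma_\nu/2$, and more precisely
\[\Big|\frac{\gap_N}{\ep}-\gamma_\nu\Big|\le C\sqrt{\frac{\beta^\kappa}{N}}\,.\]
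\item $\cH(P|\nn)\le C\beta^{d/(2s)}$.
\item Let $\Lambda=\min(\beta,N\log\beta)$. Then $\cH(\cdot|P)\le C\Lambda\,\cI(\cdot|P)$. From every initial configuration,
\[\cH\big(\mathrm{Law}(\mathbf X_t)\big|P\big)\le CN\beta\,e^{-c\ep t/\Lambda}\qquad\text{for } t\ge1/\ep .\]
\item Let $\cD\subset M$ be open, with complement of volume $|\cD^c|>0$, and let $\tau^1_\cD$ be the exit-time of $X^1$ from $\cD$. There is $C_\cD$, depending only on $M$, $W$ and $|\cD^c|$, such that for $N\ge C_\cD$,
\[\sup_\bx\EE_\bx\tau^1_\cD\le C_\cD\,\ep^{-1}\Lambda\log(N\beta).\]
\end{enumerate}
\end{thm}

Given a smooth $V$ and any $\kappa>0$, one can therefore fix $W$ and $\alpha$ once and for all so that $N\asymp\ep^{-\kappa}$ particles mix in time $O(\ep^{-1-\kappa}\log^2(1/\ep))$. For the non-linear process, Kramers' law is replaced by a diffusive bound.

\begin{thm}\label{thm:nl}
Assume (A). For every initial law, the solution of \eqref{eq:nl} satisfies $\cH(\mu_t|\nu)\le Ce^{-c\ep t}$ for $t\ge2/\ep$. Its exit-time $\tau_\cD$ from any open set $\cD$ satisfies
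\[\PP(\tau_\cD>t)\le Ce^{-c|\cD^c|\ep t}\qquad\text{for all }t\ge0 .\]
\end{thm}

If instead $N$ is fixed and $\ep\to0$, then $\ep\log\gap_N\to-c_N^*$ by \cite{HKS}. Here the critical depth $c^*_N$ is the largest rise of $U$ needed to join a configuration to a given global minimizer.

\begin{cor}\label{cor:depth}
Under (A), $c^*_N\le C\alpha N^{1-s/(2d+2)}\log N$ for all $N\ge C$.
\end{cor}

These power laws cannot be avoided, even with many-body interactions.

\begin{prop}\label{prop:low}
Let $M=\T^d$ and $r\in\mathbb N$. There is $c_r>0$ such that, for every $N$, some smooth $V$ with $\|V\|_{\mathcal C^r}\le1$ has the following property. For every $\ep>0$ and every $\mathcal G\in\mathcal C^2(M^N)$ invariant under simultaneous translation of the particles, the Langevin dynamics with energy $\sum_iV(x_i)+\mathcal G(\bx)$ has spectral gap at most $128\,\ep N\exp(-c_rN^{-r}/\ep)$.
\end{prop}

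Take $s=(r-1)/3$ with $r>3d/2+7$. The number of particles needed to make the gap polynomial on the whole unit ball of $\mathcal C^r$ then lies between $\ep^{-1/r+o(1)}$ and $C\ep^{-(6d+6)/(r-1)}$. The order $1/r$ of the exponent is thus optimal.

\paragraph{Related works}
Exit-times of non-linear diffusions are studied in \cite{HIP,CDMTT,AT,AV}. Positive definite kernels give flat-convex energies. For these, exponential convergence is proved in \cite{Chizat,NWS} and uniform-in-$N$ functional inequalities in \cite{Wang,CNZ,Mon}. Those constants come from worst-case one-particle inequalities and are exponentially small in $1/\ep$ in our setting. The limit $N\to\infty$ of the log-Sobolev constant at fixed temperature is identified in \cite{DGR}, and the rate $\ep\gamma_\nu$ appears in \cite{WC} as a local rate for the non-linear equation. Convergence rates for mean-field dynamics with density-dependent biases are obtained in \cite{LRS,LLM,BMV}. A different acceleration, by strong non-reversible drifts, is studied in \cite{CFIN}. To our knowledge, no earlier work shows that a finite system with a fixed regular pair repulsion escapes the Arrhenius law, or reaches the regime $N\ll1/\ep$.

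The entropy computation behind Theorem~\ref{thm:nl} is known for a uniform equilibrium \cite{CGPS,LR}; see also \cite{CCCF} for the noiseless flow with Sobolev kernels. Approximate transports of interacting Gibbs measures come from random matrix theory \cite{Sh,BFG}. Ours is defined for all configurations, through an operator that depends on the empirical measure. We also use the classical ideas of Hadamard and Rellich on the variation of eigenvalues, and of Agmon on the localization of eigenfunctions. The passage from a Poincar\'e to a log-Sobolev inequality follows the scheme of \cite{Wang}.

\paragraph{Organization of the paper}
An example and the limitations of the results are discussed next. Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:app} lists admissible kernels, then treats high-dimensional targets with a reaction coordinate, including the reweighting step.

\subsection{First example and discussion}

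On the circle, let $V(x)=\cos4\pi x$. Without interaction, a transition between the two wells takes a time of about $e^{2/\ep}$. Let $W(x-y)$ have Fourier coefficients $(1+\ell^2k^2)^{-40}$ for some range $\ell>0$, and fix $\alpha$ as in (A2). Then $\kappa=1/10$. A system of $N\asymp\ep^{-1/10}$ particles, all started in the same well, reaches equilibrium in time $O(\ep^{-11/10}\log^2(1/\ep))$.

Some lower bound on $\alpha$ is needed, because a uniformly small force cannot cancel a barrier. We have not optimized $C_0$ or $C_1$, and both may be large. The exponent $\kappa$ is probably not sharp. We expect the threshold to be $N\approx\beta^{d/(2s)}$, the number of modes with $\beta w_k\ge1$, but we do not prove this. Finally, the proof uses the compactness of $M$ and the polynomial decay of $w_k$. It does not cover Gaussian kernels.

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:eq} constructs $\nu$, and Section~\ref{sec:nl} treats the non-linear process. The transport field is built in Section~\ref{sec:field} and used in Section~\ref{sec:conf} to confine eigenfunctions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the remaining statements in Section~\ref{sec:fixed}. In Sections~\ref{sec:eq}--\ref{sec:main}, time is measured in units of $1/\ep$.

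We use the tame product estimate and the Gagliardo--Nirenberg inequality \cite[Ch.~13]{Taylor}. For functions or vector fields on $M$, they read
\begin{gather}
\|f\cdot g\|_r\le C_r\big(\|f\|_\infty\|g\|_r+\|f\|_r\|g\|_\infty\big)\qquad(r\ge0),\label{eq:tame}\\
\|\na^jf\|_\infty\le C\|f\|_0^{1-\vartheta}\|f\|_s^{\vartheta},\qquad\vartheta=(j+d/2)/s,\quad j\in\{0,1\}.\label{eq:GN}
\end{gather}
We also use Weyl's bound $\#\{k:\lambda_k\le R^2\}\le CR^d$ for $R\ge1$. We set $\bH=\{\psi\in H^{s+1}:\psi_0=0\}$, which embeds in $\mathcal C^3$.

\subsection{The equilibrium}\label{sec:eq}

\begin{proof}[Proof of Lemma~\ref{lem:eq}]
Since $H^{s+1}$ is a Banach algebra, $R(v)=e^v/\int e^v-1-v$ defines a smooth map $\bH\to\bH$ with $R(0)=0$ and $R'(0)=0$. It is $1/2$-Lipschitz on a small ball. The operator $T=\alpha W(\ep+\alpha W)^{-1}$ has norm at most $1$ on $\bH$. Let $v_*=(\alpha W)^{-1}(V-\int V)$, so that $\|v_*\|_{s+1}\le C\|V\|_{3s+1}/\alpha$.

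For $C_0$ large, $v\mapsto-T(v_*+R(v))$ is a contraction of the ball of radius $2\|v_*\|_{s+1}$. Its fixed point satisfies $\ep v+\alpha W(v+R(v))=\int V-V$. Take $u=v-\log\int e^v$.
\end{proof}

Define on $\bH$ the bounded, non-symmetric bilinear form
\[a_0(\phi,\psi)=-\sum_kw_k^{-1}(\cL\phi)_k\psi_k .\]
The Laplacian contributes at least $c\|\psi\|_{s+1}^2$ to $a_0(\psi,\psi)$. By \eqref{eq:tame}, the drift contributes at most $C\|u\|_{s+1}\|\psi\|_{s+1}^2$ in absolute value. Enlarging $C_0$, we obtain
\begin{equation}\label{eq:a0}
a_0(\psi,\psi)\ge c\|\psi\|_{s+1}^2 .
\end{equation}
For a probability measure $\mu$, set
\[\sigma=\mu-\nu,\qquad E=\langle\sigma,W\sigma\rangle\asymp\|\sigma\|_{-s}^2\le C .\]
Since $s-1>d/2$, we have $W\sigma\in\bH$. As $\int\cL\phi\,\dd\nu=0$,
\begin{equation}\label{eq:key}
a_0(\phi,W\sigma)=-\int\cL\phi\,\dd\mu,\qquad a_0(W\sigma,W\sigma)\ge cE .
\end{equation}
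On $M^N$, the quantities $\sigma$ and $E$ always refer to $\mu=\mu_\bx$. Then $\na_i(NE/2)=\na(W\sigma)(x_i)$, and \eqref{eq:nu} shows that $P=P_\beta$, where
\[P_b=\mathcal Z_b^{-1}e^{-bNE/2}\nn,\qquad0\le b\le\beta .\]

The measure $\nu$, being a bounded perturbation of $\dd x$, satisfies a log-Sobolev inequality with constant $C$. So does $\nn$. We also need a dimensional version, which is classical.

\begin{lem}\label{lem:ent}
There is $K=K(M,W)\ge1$ such that, for all $N$ and all probability densities $\rho$ on $M^N$,
\begin{equation}\label{eq:LS}
\cH(\rho|\nn)\le NK\log\big(K(1+\cI(\rho|\nn)/N)\big).
\end{equation}
If $\frac{\dd}{\dd t}\cH(\rho_t|\nn)\le-\cI(\rho_t|\nn)+Nq$ for $t>0$, with $q\ge0$, then $\cH(\rho_1|\nn)\le CN\log(2+q)$.
\end{lem}

\begin{proof}
For $N=1$ and $\rho=f^2\nu$, Jensen's inequality gives $\cH\le\frac r{r-2}\log\|f\|^2_{L^r(\nu)}$ for $r>2$. For $r$ close to $2$, Sobolev's inequality gives $\|f\|^2_{L^r(\nu)}\le C(1+\cI)$. The general case follows from the tensorization of entropy and the concavity of the logarithm.

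For the second claim, \eqref{eq:LS} shows that $z=\exp(-\cH/(NK))>0$ satisfies $z'\ge K^{-2}-(1+q)z/K$. Hence $z(1)\ge c/(1+q)$.
\end{proof}

\subsection{The non-linear process}\label{sec:nl}

\begin{proof}[Proof of Theorem~\ref{thm:nl}]
By \eqref{eq:nu}, the generator at time $t$ is $\cL-\beta\na(W\sigma_t)\cdot\na$. For $t>0$, $\mu_t$ has a positive classical density. Integration by parts and \eqref{eq:key} give
\[\int\na(W\sigma_t)\cdot\na\log\frac{\mu_t}\nu\,\dd\mu_t=a_0(W\sigma_t,W\sigma_t)\ge cE_t .\]
Therefore, with $\mathcal F_t=\cH(\mu_t|\nu)+\beta E_t/2$,
\begin{align*}
\frac{\dd}{\dd t}\cH(\mu_t|\nu)&\le-\cI(\mu_t|\nu)-c\beta E_t,\\
\mathcal F_t'&=-\int\Big|\na\log\frac{\mu_t}\nu+\beta\na(W\sigma_t)\Big|^2\dd\mu_t\le-c\mathcal F_t-\beta^2\int|\na(W\sigma_t)|^2\dd\mu_t .
\end{align*}
The first line and Lemma~\ref{lem:ent} yield $\cH(\mu_1|\nu)\le C$, and then $\int_1^2\mathcal F_t\,\dd t\le C$. The second line gives $\mathcal F_2\le C$ and $\mathcal F_t\le Ce^{-ct}$ for $t\ge2$.

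Let $T\ge2$. By Girsanov's theorem, the entropy of the law of $(X_t)_{t\in[T,2T]}$ relative to the stationary $\cL$-diffusion is
\[\cH(\mu_T|\nu)+\frac{\beta^2}4\int_T^{2T}\!\!\int|\na(W\sigma_t)|^2\dd\mu_t\,\dd t\le2\mathcal F_T .\]
If $g$ vanishes outside $\cD$, then $\Var_\nu(g)\ge\nu(\cD^c)\int g^2\dd\nu$. So the Dirichlet eigenvalue of $-\cL$ in $\cD$ is at least $\gamma_\nu\nu(\cD^c)$. By Pinsker's inequality,
\[\PP(\tau_\cD>2T)\le e^{-\gamma_\nu\nu(\cD^c)T}+\sqrt{\mathcal F_T}.\qedhere\]
\end{proof}

\subsection{An approximate transport}\label{sec:field}

Fix $b\in[0,\beta]$ and set
\[\theta=1+b,\qquad h=\theta^{-1/(2s)},\qquad p=2s/d .\]
The length $h$ is the smallest scale at which the interaction is felt. For $\ell\in(0,1]$, define
\[|\psi|_\ell^2=\|\psi\|_0^2+\ell^{2s}\|\psi\|_s^2,\qquad[\psi]_\ell^2=\|\psi\|_1^2+\ell^{2s}\|\psi\|_{s+1}^2 .\]
Let $|\cdot|_\ell^*$ be the norm dual to $|\cdot|_\ell$. We measure equidistribution at scale $\ell$ by
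\[\delta_\ell=\ell^{-d/2}|\sigma|^*_\ell,\qquad\delta=\delta_h .\]
Note that $|\sigma|^*_\ell$ is non-increasing in $\ell$ and that $|\sigma|_\ell^*\le C\ell^{-s}\sqrt E$. From \eqref{eq:GN},
\begin{equation}\label{eq:sup}
\|\na\psi\|_\infty\le C\ell^{-1-d/2}|\psi|_\ell,\qquad\|\na^{1+j}\psi\|_\infty\le C\ell^{-j-d/2}[\psi]_\ell\quad(j=0,1).
\end{equation}
By \eqref{eq:tame}, the $|\cdot|_\ell$-norm of $|\na\psi|^2$ is at most $C\|\na\psi\|_\infty[\psi]_\ell$. Hence
\begin{equation}\label{eq:sampling}
|\langle\sigma,|\na\psi|^2\rangle|\le C\delta_\ell[\psi]^2_\ell .
\end{equation}

For a configuration $\bx$, consider on $\bH$
\[a(\phi,\psi)=a_0(\phi,\psi)+b\int\na\phi\cdot\na\psi\,\dd\mu_\bx,\qquad\|\psi\|_\bx^2=a(\psi,\psi).\]
By \eqref{eq:a0}, $\|\cdot\|_\bx$ is a Hilbert norm and $\|\psi\|_\bx\ge c\|\psi\|_{s+1}$, \emph{however degenerate $\bx$ is}. The Lax--Milgram theorem gives a unique $\phi=\phi_\bx\in\bH$ such that
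\begin{equation}\label{eq:phi}
a(\phi,\psi)=-\langle\sigma,\psi\rangle\qquad\text{for all }\psi\in\bH .
\end{equation}
The transport field is
\[Z(\bx)=\big(\na\phi_\bx(x_i)\big)_{i\le N}.\]
The errors will be controlled by $\|\phi\|_\bx$ and by
\[\Gamma=\Gamma(\bx)=\sup\{\|\na^2\psi\|_\infty:\|\psi\|_\bx\le1\}.\]

\begin{lem}\label{lem:gamma}
For every configuration,
\begin{align}
\Gamma&\le C\theta^{-1/2}h^{-1-d/2}(1+\delta)^p,&\|\phi\|_\bx&\le C\theta^{-1/2}h^{d/2}\delta(1+\delta)^p,\label{eq:G1}\\
\Gamma&\le C\theta^{-1/2}h^{-1-d/2}+Ch^{-1-d}\sqrt E,&\|\phi\|_\bx&\le C\sqrt E.\label{eq:G2}
\end{align}
\end{lem}

\begin{proof}
Let $\ell\in[h,1]$ and $b'=\ell^{-2s}-1\in[0,b]$. By \eqref{eq:a0}, the Poincar\'e inequality on $M$ and \eqref{eq:sampling},
\[\|\psi\|^2_\bx\ge a_0(\psi,\psi)+b'\!\int|\na\psi|^2\dd\nu+b'\langle\sigma,|\na\psi|^2\rangle\ge\big(c(1+b')-Cb'\delta_\ell\big)[\psi]_\ell^2 .\]
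So there is a constant $\eta\in(0,1]$ such that
\begin{equation}\label{eq:coer}
[\psi]_\ell\le C\ell^s\|\psi\|_\bx\qquad\text{whenever }\delta_\ell\le\eta\text{ or }\ell=1 .
\end{equation}

First, $\delta_\ell\le(h/\ell)^{d/2}\delta$. Thus \eqref{eq:coer} applies to $\ell=\min\{1,h\max(1,\delta/\eta)^{2/d}\}$, and
\[[\psi]_h\le[\psi]_\ell\le C\theta^{-1/2}(1+\delta)^p\|\psi\|_\bx .\]
Together with \eqref{eq:sup} and $\|\phi\|_\bx^2=-\langle\sigma,\phi\rangle\le h^{d/2}\delta[\phi]_h$, this proves \eqref{eq:G1}.

Second, $\delta_\ell\le C'\ell^{-s-d/2}\sqrt E$ for some constant $C'$. Thus \eqref{eq:coer} applies to
\[\ell=\min\big\{1,\max\big(h,(C'\sqrt E/\eta)^{1/(s+d/2)}\big)\big\},\]
and \eqref{eq:sup} gives $\Gamma\le C\ell^{s-1-d/2}$. Either $\ell=h$, or $\ell>h$ and $\ell^{s+d/2}\le C\sqrt E$. The first bound in \eqref{eq:G2} follows in both cases. The second comes from $\|\phi\|_\bx^2\le\|\sigma\|_{-s}\|\phi\|_s\le C\sqrt E\|\phi\|_\bx$.
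\end{proof}

Define the weighted divergence by $\int g\,\dv_bZ\,\dd P_b=-\int Z\cdot\na g\,\dd P_b$. An exact transport would have $\dv_bZ=NE$ up to a constant.

\begin{prop}\label{prop:Z}
The field $Z$ is $\mathcal C^1$, and $\dv_bZ=NE-F-G$ with $F\in\mathcal C^1(M^N)$. Moreover,
\begin{gather}
|Z|^2\le CNE/\theta,\qquad\langle\na_vZ,v\rangle\le3\Gamma\|\phi\|_\bx|v|^2\quad\text{for all }v\in T_\bx M^N,\label{eq:Z}\\
|F|\le Ch^{-d}/\theta,\qquad|\na F|\le C\Gamma(h^d\theta N)^{-1/2},\qquad|G|\le Ch^{-d}\Gamma\|\phi\|_\bx.\label{eq:FG}
\end{gather}
\end{prop}

\begin{proof}
\textbf{Step 1: the derivative of $Z$.} Define $J,J_2:\bH\to T_\bx M^N$ by
\[J\psi=N^{-1/2}\big(\na\psi(x_i)\big)_i,\qquad J_2\psi=N^{-1/2}\big(\na(\na\phi\cdot\na\psi)(x_i)\big)_i ,\]
and let $S$ be the block diagonal matrix with blocks $\na^2\phi(x_i)$. The form $a$ defines an operator $A=A_0+bJ^*J:\bH\to\bH'$, where $A_0$ does not depend on $\bx$. Since $\bH\subset\mathcal C^3$, the objects $J$, $A$, $\sigma$, and hence $\phi$, are $\mathcal C^1$ functions of $\bx$.

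Differentiating \eqref{eq:phi} in a direction $v$ gives $A\dot\phi=-N^{-1/2}(J^*+bJ_2^*)v$. Since $Z=\sqrt NJ\phi$,
\begin{equation}\label{eq:DZ}
\na Z=S-JA^{-1}J^*-bJA^{-1}J_2^* .
\end{equation}
Set $F=\tr(JA^{-1}J^*)$ and $G=b\,\tr(JA^{-1}J_2^*)$. Taking the trace in \eqref{eq:DZ} and using \eqref{eq:key} and \eqref{eq:phi},
\begin{align*}
\dv_bZ&=N\int\cL\phi\,\dd\mu_\bx-bN\int\na\phi\cdot\na(W\sigma)\,\dd\mu_\bx-F-G\\
&=-Na(\phi,W\sigma)-F-G=NE-F-G .
\end{align*}

\textbf{Step 2: operator bounds.} Equip $\bH$ with $\|\cdot\|_\bx$ and $\bH'$ with the dual norm. Then $\|A^{-1}\|_\op\le1$, $b\|J\|_\op^2\le1$ and $\|J\|_\op\le C$. In particular $\|J\|_\op^2\le C/\theta$.

The squared Hilbert--Schmidt norm of an operator with values in $T_\bx M^N$ is the sum of the squared norms of its $Nd$ coordinate functionals. Consider the subspace of $\bH$ where $\psi_k=0$ for all $\lambda_k\le h^{-2}$. On it, $[\psi]_h\le2h^s\|\psi\|_{s+1}$, so $\|\na\psi\|_\infty\le Ch^{s-d/2}\|\psi\|_\bx$ by \eqref{eq:sup}. This subspace therefore contributes at most $Ch^{2s-d}$ to $\|J\|_\HS^2$. Its orthogonal complement has dimension at most $Ch^{-d}$, and contributes at most $Ch^{-d}\|J\|_\op^2$. Hence
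\[\|J\|_\HS^2\le Ch^{-d}/\theta .\]

Next, $\|S\|_\op\le\Gamma\|\phi\|_\bx$ and
\[J_2\psi=SJ\psi+N^{-1/2}\big(\na^2\psi(x_i)\na\phi(x_i)\big)_i .\]
The last term defines an operator of norm at most $\Gamma|J\phi|$ and of Hilbert--Schmidt norm at most $\sqrt d\,\Gamma|J\phi|$. Thus
\[\|J_2\|_\op\le2\Gamma\|\phi\|_\bx\|J\|_\op,\qquad\|J_2\|_\HS\le C\Gamma\|\phi\|_\bx\|J\|_\HS .\]

\textbf{Step 3: conclusion.} We have $|Z|^2\le N\|J\|_\op^2\|\phi\|_\bx^2\le CNE/\theta$ by \eqref{eq:G2}. The main term in \eqref{eq:DZ} has a sign:
\[\langle JA^{-1}J^*v,v\rangle=\|A^{-1}J^*v\|_\bx^2\ge0 .\]
The other two terms have norms at most $\Gamma\|\phi\|_\bx$ and $2\Gamma\|\phi\|_\bx$. This proves \eqref{eq:Z}.

The bounds on $F$ and $G$ follow from $|F|\le\|J\|_\HS^2$ and $|G|\le b\|J\|_\HS\|J_2\|_\HS$. Finally, differentiate in a direction $v$, using a parallel frame. Then $\dot J\psi=N^{-1/2}(\na^2\psi(x_i)v_i)_i$, so $\|\dot J\|_\HS^2\le d\,\Gamma^2|v|^2/N$. Also
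\[\dot F=\tr\big(\dot JA^{-1}J^*+JA^{-1}\dot J^*-bJA^{-1}(\dot J^*J+J^*\dot J)A^{-1}J^*\big).\]
Since $b\|J\|_\op^2\le1$, we get $|\dot F|\le4\|J\|_\HS\|\dot J\|_\HS$, which completes \eqref{eq:FG}.
\end{proof}

\subsection{Confinement of eigenfunctions}\label{sec:conf}

From now on we assume (N), with $C_1$ large. Since $h^{-2-2d}=\theta^{\kappa/2}$ and $\theta\le2\beta$, the quantity
\[\zeta=h^{-1-d}N^{-1/2}\]
is then smaller than any prescribed constant, uniformly in $b\in[0,\beta]$.

\begin{lem}\label{lem:lyap}
For all $g\in H^1(M^N)$,
\[\int N\theta E\,g^2\,\dd P_b\le C\int|\na g|^2\dd P_b+Ch^{-d}\int g^2\dd P_b .\]
\end{lem}

\begin{proof}
By \eqref{eq:FG}, \eqref{eq:G2} and Young's inequality,
\[|F|+|G|\le C\frac{h^{-d}}\theta+C\frac{h^{-d/2}}{\sqrt\theta}\,h^{-1-d}\sqrt E+Ch^{-1-2d}E\le C\frac{h^{-d}}\theta+C\zeta^2NE .\]
Hence $\dv_bZ\ge NE/2-Ch^{-d}/\theta$ everywhere. On the other hand, by \eqref{eq:Z},
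\[\int g^2\dv_bZ\,\dd P_b=-2\int g\,Z\cdot\na g\,\dd P_b\le\frac14\int NEg^2\dd P_b+\frac C\theta\int|\na g|^2\dd P_b.\qedhere\]
\end{proof}

Let $\gamma(b)=\inf_f\int|\na f|^2\dd P_b/\Var_{P_b}(f)$. Then $\gamma(0)=\gamma_\nu$ and $\gap_N=\ep\gamma(\beta)$. The infimum is attained at an eigenfunction $f$, which is $\mathcal C^2$ by elliptic regularity. We normalize it by $\int f\dd P_b=0$ and $\int f^2\dd P_b=1$. It satisfies
\begin{equation}\label{eq:eig}
\int\na f\cdot\na g\,\dd P_b=\gamma(b)\int fg\,\dd P_b\qquad\text{for all }g\in H^1(M^N).
\end{equation}

\begin{lem}\label{lem:mom}
If $\gamma(b)\le\gamma_\nu$, then for every integer $k\ge0$ there is $C_k=C_k(M,W)$ such that
\[\int\delta^{2k}\big(f^2+|\na f|^2\big)\dd P_b\le C_k\zeta^{2k}.\]
\end{lem}

\begin{proof}
Let $m=h^{-2-d}$ and $Q=1+N(|\sigma|_h^*)^2$, so that $Q\le1+CN\theta E$. We use $Q$ as a weight, rather than $N\theta E$, because its gradient is much smaller.

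Indeed, let $\psi=(1+h^{2s}(1-\Delta)^s)^{-1}\sigma$. Then $|\psi|_h=|\sigma|^*_h$ and $\na_iQ=2\na\psi(x_i)$. By \eqref{eq:sup}, $|\na Q|^2\le CmQ$. Thus $\chi=Q^{k/2}$ satisfies $|\na\chi|^2\le C_km\chi^2$.

Set $M_k=\int Q^kf^2\dd P_b$. Taking $g=\chi^2f$ in \eqref{eq:eig} gives
\[\int|\na(\chi f)|^2\dd P_b=\gamma(b)M_k+\int|\na\chi|^2f^2\dd P_b\le C_kmM_k .\]
Lemma~\ref{lem:lyap} applied to $\chi f$ now yields $M_{k+1}\le C_kmM_k$. Since $M_0=1$, we get $M_k\le C_km^k$.

For the gradient, sharpen the bound on $\chi$ to $|\na\chi|^2\le C_kmQ^{k-1}$ for $k\ge1$. The same identity then gives
\[\int Q^k|\na f|^2\dd P_b\le2\gamma(b)M_k+4\int|\na\chi|^2f^2\dd P_b\le C_k(M_k+mM_{k-1})\le C_km^k .\]
For $k=0$, this integral equals $\gamma(b)\le C$. We conclude because $\delta^2\le h^{-d}Q/N$ and $h^{-d}m/N=\zeta^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\textbf{Step 1: lower bound on the gap.} As $E$ is bounded, $\gamma$ is Lipschitz continuous on $[0,\beta]$. Let $b$ be a point of differentiability with $\gamma(b)\le\gamma_\nu$, and let $f$ be as in \eqref{eq:eig}. The Rayleigh quotient of this fixed $f$ under $P_{b'}$ is at least $\gamma(b')$, with equality at $b'=b$. The two derivatives therefore agree at $b$. With $q=|\na f|^2-\gamma(b)f^2$, this reads
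\[\gamma'(b)=-\frac12\int NE\,q\,\dd P_b=-\frac12\int(\dv_bZ+F+G)\,q\,\dd P_b .\]
Using \eqref{eq:eig} with $g=Z\cdot\na f$,
\begin{align*}
\int q\,\dv_bZ\,\dd P_b&=-2\int\na^2f(Z,\na f)\,\dd P_b+2\gamma(b)\int f\,Z\cdot\na f\,\dd P_b\\
&=2\int\langle\na_{\na f}Z,\na f\rangle\,\dd P_b .
\end{align*}
Using \eqref{eq:eig} with $g=Ff$, we also have $\int Fq\,\dd P_b=-\int f\,\na F\cdot\na f\,\dd P_b$. Hence, by Proposition~\ref{prop:Z} and \eqref{eq:G1},
\begin{align*}
\gamma'(b)&\ge-C\int\big(h^{-d}\Gamma\|\phi\|_\bx+|\na F|\big)\big(f^2+|\na f|^2\big)\dd P_b\\
&\ge-\frac{Ch^{-1-d}}\theta\int\big(\delta+N^{-1/2}\big)(1+\delta)^{2p}\big(f^2+|\na f|^2\big)\dd P_b .
\end{align*}
By Lemma~\ref{lem:mom} and the Cauchy--Schwarz inequality, the last integral is at most $C\zeta$. Thus
\[\gamma'(b)\ge-C\,(1+b)^{\kappa/2-1}N^{-1/2}.\]
If $\gamma(\beta)<\gamma_\nu$, integrate this from the last $b$ at which $\gamma(b)=\gamma_\nu$. In all cases,
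\[\gamma(\beta)\ge\gamma_\nu-C(\beta^\kappa/N)^{1/2}\ge\gamma_\nu/2 .\]

\textbf{Step 2: point 2 and the upper bound on the gap.} Lemma~\ref{lem:lyap} with $g=1$ gives
\begin{equation}\label{eq:meanE}
\int NE\,\dd P_b\le C(1+b)^{d/(2s)-1}.
\end{equation}
Consequently
\[\cH(P|\nn)\le-\log\mathcal Z_\beta=\frac12\int_0^\beta\!\!\int NE\,\dd P_b\,\dd b\le C\beta^{d/(2s)} .\]
By superadditivity of the entropy and Pinsker's inequality, the first marginal $P^1$ of $P$ satisfies
\begin{equation}\label{eq:TV}
\|P^1-\nu\|_{\mathrm{TV}}\le C\big(\beta^{d/(2s)}/N\big)^{1/2}\le CN^{-3/8}.
\end{equation}
Let $g$ be a normalized first eigenfunction of $\cL$. By elliptic regularity, $\|g\|_{\mathcal C^1}\le C$. Testing with $g(x_1)$ and using \eqref{eq:TV} gives $\gamma(\beta)\le\gamma_\nu+C(\beta^{d/(2s)}/N)^{1/2}$. This completes point 1.

\textbf{Step 3: the log-Sobolev inequality.} Let $\Phi=\beta NE/2$, and let $\cL_N$ be the sum of the operators $\cL$ acting on each coordinate. By \eqref{eq:key},
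\begin{equation}\label{eq:LPhi}
\cL_N\Phi=-\beta Na_0(W\sigma,W\sigma)+\frac\beta N\sum_i\tr\,\na_1\na_2W(x_i,x_i)\le-c\Phi+C\beta .
\end{equation}
For a positive regular density $\rho$, expanding the square gives
\[\cI(\rho|P)=\cI(\rho|\nn)-2\int\cL_N\Phi\,\dd\rho+\int|\na\Phi|^2\dd\rho .\]
Since also $\mathcal Z_\beta\le1$, we obtain
\[\cI(\rho|\nn)+c\int\Phi\,\dd\rho\le\cI(\rho|P)+C\beta,\qquad\cH(\rho|P)\le\cH(\rho|\nn)+\int\Phi\,\dd\rho .\]
The log-Sobolev inequality for $\nn$ yields $\cH(\rho|P)\le C\cI(\rho|P)+C\beta$.

Alternatively, \eqref{eq:LS} gives $\cH(\rho|\nn)\le K\cI(\rho|P)+CN\log\beta$. Lemma~\ref{lem:lyap}, with $b=\beta$ and $g^2=\dd\rho/\dd P$, gives $\int\Phi\,\dd\rho\le C\cI(\rho|P)+CN$. Keeping the better of the two estimates,
\[\cH(\rho|P)\le C\cI(\rho|P)+C\Lambda .\]
We now use the tightening lemma \cite[Prop.~5.1.3]{BGL}. If $\mathrm{Ent}(g^2)\le K_1\int|\na g|^2+K_2\int g^2$ for all $g$ and the spectral gap is $\gamma$, then $\mathrm{Ent}(g^2)\le(K_1+(K_2+2)/\gamma)\int|\na g|^2$. With Step 1, this gives $\cH(\cdot|P)\le C\Lambda\,\cI(\cdot|P)$.

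\textbf{Step 4: mixing and exit-times.} Let $\rho_t$ be the law of $\mathbf X_t$. By \eqref{eq:LPhi}, for $t>0$,
\[\frac{\dd}{\dd t}\cH(\rho_t|\nn)=-\cI(\rho_t|\nn)+\int\cL_N\Phi\,\dd\rho_t\le-\cI(\rho_t|\nn)+C\beta .\]
Lemma~\ref{lem:ent} and $\Phi\le CN\beta$ give $\cH(\rho_1|P)\le CN\beta$, whatever the initial configuration. Point 3 follows from Step 3.

For $N\ge C_\cD$, \eqref{eq:TV} gives $P^1(\cD^c)\ge\nu(\cD^c)/2$. Let $T=C_\cD\Lambda\log(N\beta)$ with $C_\cD$ large. By point 3 and Pinsker's inequality, $\PP_\bx(X^1_T\notin\cD)\ge\nu(\cD^c)/4$ for every $\bx$. The Markov property gives $\EE_\bx\tau^1_\cD\le4T/\nu(\cD^c)$, which is point 4. \qed

\subsection{Barriers at a fixed number of particles}\label{sec:fixed}

\begin{proof}[Proof of Corollary~\ref{cor:depth}]
The energy $U$ does not depend on $\ep$, so we may choose $\beta=(N/C_1)^{1/\kappa}$ and $\ep=\alpha/\beta$. Let $\by$ minimize $U$. Suppose that $\bx$ and $\by$ lie in different components of $\{U<L\}$, with $L-U(\bx)>2\ep$. Let $f=\min(1,(L-U)/\ep)$ on the component of $\bx$, and $f=0$ elsewhere.

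We have $|\na_iU|\le C\alpha$. So $U$ stays within $\ep$ of its central value on the products $B_\bx$, $B_\by$ of balls of radius $c/(N\beta)$ around $\bx$ and $\by$. These sets have volume at least $v=(c/(N\beta))^{Nd}$. Moreover $f=1$ on $B_\bx$ and $f=0$ on $B_\by$. With $\mathcal Z=\int e^{-U/\ep}\le e^{-U(\by)/\ep}$,
\[\Var_P(f)\ge P(B_\bx)P(B_\by)\ge\frac{cv^2e^{-U(\bx)/\ep}}{\mathcal Z},\qquad\int|\na f|^2\dd P\le\frac{CN\beta^2e^{-L/\ep}}{\mathcal Z}.\]
Point 1 of Theorem~\ref{thm:main} forces $L-U(\bx)\le C\ep N\log N$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Let $w=1/(8N)$, and let $z(x)$ be the distance from the first coordinate of $x$ to $\frac12\mathbb Z$. Take a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Set $V=c_r'w^r\chi(z/w)$, with $c_r'$ small enough that $\|V\|_{\mathcal C^r}\le1$.

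Under $Q\propto e^{-\mathcal G/\ep}$ each particle is uniformly distributed. The support of $V$ has volume at most $1/(2N)$. So with $Q$-probability at least $1/2$ it contains no particle.

Let $g$ be a $(2/w)$-Lipschitz function of the first coordinate which changes sign under translation by $1/2$ and satisfies $|g|=1$ on $\{z\ge w/2\}$. By symmetry, $f(\bx)=g(x_1)$ is centered under the Gibbs measure, which is proportional to $e^{-\sum_iV(x_i)/\ep}Q$. Finally,
\[\int f^2e^{-\sum_iV(x_i)/\ep}\dd Q\ge\frac12,\qquad\int|\na f|^2e^{-\sum_iV(x_i)/\ep}\dd Q\le\frac4{w^2}\cdot2w\cdot e^{-c_r'w^r/\ep}.\qedhere\]
\end{proof}

\section{Application to particular models}\label{sec:app}

\subsection{Examples of interactions}

On any $M$, the Mat\'ern kernel $(1-\ell^2\Delta)^{-s}$ with $s>d/2+2$ satisfies (A1), for every range $\ell>0$. On $\T^d$ it is the periodization of a positive, radially decreasing function with exponential decay, so it is a localized repulsion. More generally, any even kernel $W(x-y)$ on $\T^d$ with Fourier coefficients comparable to $(1+|k|^2)^{-s}$ is admissible.

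\subsection{Reaction coordinates and reweighting}

In applications the state space has high dimension, and the repulsion acts only on a few coordinates. Let $Y$ be a closed manifold of any dimension, possibly a point. Let $\mathcal V\in\mathcal C^\infty(M\times Y)$, and let $\pi\propto e^{-\mathcal V/\ep}$ be the target, with conditional laws $\pi_x(\dd y)$. The role of $V$ is played by the free energy
\[V(x)=-\ep\log\int_Ye^{-\mathcal V(x,y)/\ep}\dd y ,\]
which is unknown to the user. Consider the Langevin dynamics of $N$ replicas with energy
\[\sum_i\mathcal V(x_i,y_i)+\frac\alpha{2N}\sum_{i,j}W(x_i,x_j).\]
Its Gibbs measure is $\tilde P=P(\dd\bx)\prod_i\pi_{x_i}(\dd y_i)$. To estimate $\pi(\varphi)$ we use
\[\hat\pi(\varphi)=\frac{\sum_i\varphi(x_i,y_i)\,e^{\beta W\mu_\bx(x_i)}}{\sum_ie^{\beta W\mu_\bx(x_i)}} .\]
Neither the dynamics nor the estimator involves $V$. In the spirit of \cite{LRS}, we assume that no metastability remains once $x$ is fixed.

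\begin{prop}
Assume (A) for the free energy $V$, and (N). Suppose that $\|\na_x\na_y\mathcal V\|_\op\le K_{xy}$ and that $\Var_{\pi_x}(g)\le(\ep/\varrho)\int|\na g|^2\dd\pi_x$ for all $x$ and $g$. Then the spectral gap of the replica system is at least
\[\frac{\ep}{\ep/\varrho+C(1+K_{xy}^2/\varrho^2)}.\]
Moreover, for bounded $\varphi$,
\[\EE_{\tilde P}|\hat\pi(\varphi)-\pi(\varphi)|\le C\|\varphi\|_\infty\,\beta^{(d+1)/2}N^{-1/2}.\]
The constant $C$ does not depend on $Y$.
\end{prop}

\begin{proof}
The first part is the usual two-scale argument \cite{Lel}. Let $\bar f=\EE[f|\bx]$. Then
\[\na_{x_i}\bar f=\EE[\na_{x_i}f|\bx]-\ep^{-1}\mathrm{Cov}\big(f,\na_x\mathcal V(x_i,y_i)\big|\bx\big).\]
Given $\bx$, the $y_j$ are independent. The Poincar\'e inequality in $y_i$ therefore bounds the covariance by $(\ep K_{xy}/\varrho)\,\EE[|\na_{y_i}f|^2|\bx]^{1/2}$. Thus $|\na\bar f|^2\le(1+K_{xy}^2/\varrho^2)\EE[|\na f|^2|\bx]$. Now write $\Var f=\EE\Var(f|\bx)+\Var_P\bar f$. Bound the first term by tensorization and the second by Theorem~\ref{thm:main}.

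For the second part, let $\tilde\nu=\nu(\dd x)\pi_x(\dd y)$, and let $\tilde\mu$ be the empirical measure of the replicas. By \eqref{eq:nu}, $\omega=\dd\pi/\dd\tilde\nu$ is proportional to $e^{\beta W\nu}$. Since $\|\na^2V\|_\infty\le C\alpha$, we have $\int e^{-(V-\min V)/\ep}\dd x\ge c\beta^{-d/2}$, and so $\omega\le C\beta^{d/2}$.

Replacing $W\mu_\bx$ by $W\nu$ in $\hat\pi(\varphi)$ changes it by at most $C\|\varphi\|_\infty\beta\|W\sigma\|_\infty\le C\|\varphi\|_\infty\beta\sqrt E$. The resulting ratio is $\tilde\mu(\omega\varphi)/\tilde\mu(\omega)$. It differs from $\pi(\varphi)$ by at most
\[\|\varphi\|_\infty|(\tilde\mu-\tilde\nu)(\omega)|+|(\tilde\mu-\tilde\nu)(\omega\varphi)| .\]
For $|g|\le1$, Hoeffding's lemma gives $\EE_{\tilde\nu^{\otimes N}}\exp\big(N|(\tilde\mu-\tilde\nu)(g)|^2/4\big)\le\sqrt2$. Since $\cH(\tilde P|\tilde\nu^{\otimes N})=\cH(P|\nn)$, the entropy inequality and Theorem~\ref{thm:main} yield
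\[\EE_{\tilde P}|(\tilde\mu-\tilde\nu)(g)|^2\le C\beta^{d/(2s)}/N .\]
With \eqref{eq:meanE}, the total error is at most $C\|\varphi\|_\infty(\beta^{1/2}+\beta^{d/2})\beta^{d/(4s)}N^{-1/2}$. We conclude since $d/(4s)<1/2$.
\end{proof}

Suppose that $\|V\|_{3s+1}$, $K_{xy}$ and $1/\varrho$ stay bounded as $\ep\to0$. Then the relaxation time is $O(1/\ep)$, whatever the free energy barriers. Polynomially many replicas recover the target, so the exponential cost does not reappear in the weights.

\begin{thebibliography}{99}
\bibitem{AT} A. Aleksian and J. Tugaut. Measure-dependent non-linear diffusions with superlinear drifts: asymptotic behaviour of the first exit-times. arXiv:2310.20471.
\bibitem{AV} A. Aleksian and S. Villeneuve. Freidlin--Wentzell type exit-time estimates for time-inhomogeneous diffusions and their applications. arXiv:2501.11797.
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
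\bibitem{BFG} F. Bekerman, A. Figalli and A. Guionnet. Transport maps for $\beta$-matrix models and universality. \emph{Comm. Math. Phys.} 338, 2015.
\bibitem{BMV} J. Bolte, L. Miclo and S. Villeneuve. Swarm gradient dynamics for global optimization: the density case. arXiv:2204.01306.
\bibitem{CGPS} J. A. Carrillo, R. S. Gvalani, G. A. Pavliotis and A. Schlichting. Long-time behaviour and phase transitions for the McKean--Vlasov equation on the torus. \emph{Arch. Ration. Mech. Anal.} 235, 2020.
\bibitem{CDMTT} P.-E. Chaudru de Raynal, M. H. Duong, P. Monmarch\'e, M. Toma\v sevi\'c and J. Tugaut. Reducing exit-times of diffusions with repulsive interactions. arXiv:2110.13230.
\bibitem{CNZ} S. Chewi, A. Nitanda and M. S. Zhang. Uniform-in-$N$ log-Sobolev inequality for the mean-field Langevin dynamics with convex energy. arXiv:2409.10440.
\bibitem{Chizat} L. Chizat. Mean-field Langevin dynamics: exponential convergence and annealing. \emph{Trans. Mach. Learn. Res.}, 2022.
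\bibitem{CCCF} L. Chizat, M. Colombo, R. Colombo and X. Fern\'andez-Real. Quantitative convergence of Wasserstein gradient flows of kernel mean discrepancies. arXiv:2603.01977.
\bibitem{CFIN} A. Christie, Y. Feng, G. Iyer and A. Novikov. Speeding up Langevin dynamics by mixing. arXiv:2303.18168.
\bibitem{DGR} M. G. Delgadino, R. S. Gvalani and M. Rosenzweig. The mean-field limit of the log Sobolev constant. arXiv:2612.41399.
\bibitem{HIP} S. Herrmann, P. Imkeller and D. Peithmann. Large deviations and a Kramers' type law for self-stabilizing diffusions. \emph{Ann. Appl. Probab.} 18, 2008.
\bibitem{HKS} R. Holley, S. Kusuoka and D. Stroock. Asymptotics of the spectral gap with applications to the theory of simulated annealing. \emph{J. Funct. Anal.} 83, 1989.
\bibitem{Lel} T. Leli\`evre. A general two-scale criteria for logarithmic Sobolev inequalities. \emph{J. Funct. Anal.} 256, 2009.
\bibitem{LLM} T. Leli\`evre, X. Lin and P. Monmarch\'e. Convergence rates for an Adaptive Biasing Potential scheme from a Wasserstein optimization perspective. arXiv:2501.17979.
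\bibitem{LRS} T. Leli\`evre, M. Rousset and G. Stoltz. Long-time convergence of an adaptive biasing force method. \emph{Nonlinearity} 21, 2008.
\bibitem{LR} Z. Lin and P. Rigollet. Sharp convergence of Wasserstein gradient flows for spectrally nonnegative interaction energies. arXiv:2609.27008.
\bibitem{Mon} P. Monmarch\'e. Uniform log-Sobolev inequalities for mean field particles beyond flat-convexity. arXiv:2409.17901.
\bibitem{NWS} A. Nitanda, D. Wu and T. Suzuki. Convex analysis of the mean field Langevin dynamics. \emph{AISTATS}, 2022.
\bibitem{Sh} M. Shcherbina. Change of variables as a method to study general $\beta$-models: bulk universality. \emph{J. Math. Phys.} 55, 2014.
\bibitem{Taylor} M. E. Taylor. \emph{Partial Differential Equations III: Nonlinear Equations}. Springer, second edition, 2011.
\bibitem{WC} G. Wang and L. Chizat. Local convergence of mean-field Langevin dynamics: from gradient flows to linearly monotone games. arXiv:2602.11999.
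\bibitem{Wang} S. Wang. Uniform log-Sobolev inequalities for mean field particles with flat-convex energy. arXiv:2408.03283.
\end{thebibliography}

\end{document}
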